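\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of sharp Adams type inequalities]{A short proof of the sharp Adams type inequalities on noncompact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Bhowmik's sharp Adams and Hardy-Adams inequalities of fractional order on Riemannian symmetric spaces of noncompact type, in every rank and for the full range of parameters. The kernel estimates come from the Euclidean upper bound for the heat kernel and a Schur test. Integrability at the critical constant is obtained by testing a potential against two of its level sets at once. This needs only the inequalities of H\"older and Young, and replaces rearrangements, O'Neil's lemma and the Adams-Garsia lemma. The proof also applies to Damek-Ricci spaces.
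\end{abstract}

\maketitle

\section{Introduction}

Functions with $\alpha$ derivatives in $L^p$ on an $n$-dimensional space need not be bounded when $\alpha p=n$, but they are exponentially integrable. For first derivatives this goes back to Trudinger \cite{Tr}, and Moser \cite{Mo} found the best constant in the exponent. Throughout the paper
\[
0<\alpha<n,\qquad p=\frac n\alpha,\qquad q=p'=\frac{n}{n-\alpha},
\]
and $\omega_{n-1}$ is the area of the unit sphere of $\R^n$. Adams derived the higher order form of Moser's inequality from the following estimate.

\begin{thm}\cite{Ad}
If $f$ is supported in a domain $\Omega\subset\R^n$ of finite measure and $\|f\|_p\leq1$, then
\[
\int_\Omega\exp\Big(\frac{n}{\omega_{n-1}}\Big|\int_\Omega|x-y|^{\alpha-n}f(y)\,dy\Big|^q\Big)dx\leq C(n,\alpha)|\Omega|.
\]
\end{thm}

Adams used O'Neil's rearrangement inequality \cite{On} to pass to one variable, and concluded with what is now called the Adams-Garsia lemma. The method was carried to compact manifolds by Fontana \cite{F}, to Bessel potentials on $\R^n$ by Lam and Lu \cite{LL}, and to general measure spaces by Fontana and Morpurgo \cite{FM}. For Hadamard manifolds see \cite{BS, MQ}. Li, Lu and Yang \cite{LLY} treated all fractional orders on real hyperbolic spaces, and Bhowmik \cite{Bh} extended their results to every Riemannian symmetric space $X$ of noncompact type. Our purpose is to give a short and complete proof of the theorems of \cite{Bh}.

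Let $n=\dim X$, let $\Delta$ be the Laplace-Beltrami operator, and let $\rho$ and $\nu$ be the half-sum of the positive roots and the pseudo-dimension (see Section 2). Put
\[
L=-\Delta-|\rho|^2,\qquad \zeta_r=2|\rho|\,\Big|\frac12-\frac1r\Big|\quad(1<r<\infty),
\]
\[
\gamma(\alpha)=\frac{2^\alpha\pi^{n/2}\,\Gamma(\alpha/2)}{\Gamma((n-\alpha)/2)},\qquad
\beta_0=\beta_0(n,\alpha)=\frac{n\,\gamma(\alpha)^q}{\omega_{n-1}},\qquad
\Phi_p(t)=\sum_{j\geq\lceil p\rceil-1}\frac{t^j}{j!}.
\]
We consider the two classes
\begin{align*}
\mathcal W&=\{u\in W^{\alpha,p}(X):\|(L+\zeta^2)^{\alpha/2}u\|_p\leq1\},\\
\mathcal P&=\{(L+\zeta^2)^{-\alpha/2}f:\|f\|_p\leq1\}.
\end{align*}
In the range considered below $\mathcal W\subset\mathcal P$, with equality when $\zeta>\zeta_p$. The main results are the local and the global Adams inequalities \cite[Theorems 1.8--1.10]{Bh}.

\begin{thm}\label{thm-local}
Assume that $\zeta>0$ if $p<2$ and that $\zeta>\zeta_p$ if $p\geq2$. There is $C=C(X,\alpha,\zeta)$ such that, for every set $E\subset X$ of finite measure,
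\[
\int_E\exp\big(\beta_0|u|^q\big)\,dx\leq C(1+|E|)
\]
for all $u\in\mathcal P$, and in particular for all $u\in\mathcal W$. If $|E|>0$ and $\beta_0$ is replaced by a larger number, the integral is unbounded on $\mathcal P$.
\end{thm}

\begin{thm}\label{thm-global}
Assume that $\zeta>\zeta_p$. There is $C=C(X,\alpha,\zeta)$ such that
\[
\int_X\Phi_p\big(\beta_0|u|^q\big)\,dx\leq C\qquad\text{for all }u\in\mathcal W.
\]
This is false for every constant larger than $\beta_0$.
\end{thm}

Since $\zeta_p<|\rho|$, the constraint $\|(-\Delta)^{\alpha/2}u\|_p\leq1$ is a special case.

\begin{rem}
The classes $\mathcal W$ and $\mathcal P$ can differ only if $p<2$ and $\zeta\leq\zeta_p$. Proposition \ref{prop-class} shows that $\beta_0$ is then still sharp on $\mathcal W$, except when $\zeta<\zeta_p$ and $\alpha/2\notin\N$. In that case $\mathcal W=\{0\}$, so the sharpness assertion of \cite[Theorem 1.8]{Bh} has to be understood for $\mathcal P$.
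\end{rem}

The same argument gives the two results for $p=2$ \cite[Theorems 1.11 and 1.13]{Bh}.

\begin{thm}\label{thm-two}
Let $\zeta>0$, $0<2s<\min\{\nu,n\}$ and $\beta_0=\beta_0(n,n/2)$. There is $C=C(X,s,\zeta)$ such that
\begin{equation}\label{eq-two}
\int_X\big(e^{\beta_0|u|^2}-1-\beta_0|u|^2\big)\,dx\leq C
\end{equation}
for all $u\in W^{n/2,2}(X)$ with $\|L^{s/2}(L+\zeta^2)^{(n-2s)/4}u\|_2\leq1$. The constant $\beta_0$ is sharp.
\end{thm}

\begin{thm}\label{thm-HA}
If moreover $s\geq1$, then \eqref{eq-two} holds, and $\beta_0$ is sharp, for $u\in W^{n/2,2}(X)$ with
\[
\|(-\Delta)^{s/2}(L+\zeta^2)^{(n-2s)/4}u\|_2^2-|\rho|^{2s}\zeta^{n-2s}\|u\|_2^2\leq1.
\]
\end{thm}

The proof in \cite{Bh} uses the Green function asymptotics of Anker and Ji \cite{AJ}, Anker's multiplier theorem \cite{An}, an induction on convolutions of kernels, estimates of their rearrangements, the lemmas of O'Neil and Adams-Garsia, and a Poincar\'e-Sobolev inequality from \cite{BP}. We need none of these. Each kernel is an average of heat kernels. Short times produce the constant $\gamma(\alpha)$, while long times only require a norm bound, which produces the conditions on $\zeta$. The exponential estimate for such kernels, Proposition \ref{prop-exp}, is not new as a statement, since it follows from \cite[Theorem 1]{FM}. The proof there goes through a refined O'Neil lemma and the Adams-Garsia argument. We prove it directly from Lemma \ref{lem-two}, which is the main new step.

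Several ingredients are borrowed. The Schur test of Lemma \ref{lem-Lp} goes back to Herz \cite{Hz}, and the resulting bound is well known \cite{CGM}. Cutting a kernel at a variable radius is Hedberg's device \cite{Hd}. The count of the levels at which the distribution function is nearly extremal follows Adams and Garsia \cite{Ad}, and the test functions for sharpness are those of Adams. The passage from local to global inequalities is as in \cite{LL, FM}. Two recent papers are related. Li and Sun \cite{LS} prove Moser's one-dimensional lemma by duality and transport, with a two-point estimate based on the stability of H\"older's inequality. Chen and Ma \cite{CM} obtain first order exponential inequalities on surfaces from a heat kernel comparison.

Section 2 collects the background. Section 3 contains the kernel estimates and Section 4 the exponential estimate. The theorems are deduced in Section 5.

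\section{Riemannian symmetric spaces of noncompact type}

\subsection{Notations}
We write $X=G/K$, where $G$ is a connected noncompact semisimple Lie group with finite center and $K$ is a maximal compact subgroup; see \cite{GV, H}. Let $H:G\to\mathfrak a$ be the projection given by the Iwasawa decomposition $G=K(\exp\mathfrak a)N$. Let $l=\dim\mathfrak a$ be the rank, $\rho\in\mathfrak a^*$ the half-sum of the positive roots with multiplicities, and $\nu=l+2|\Sigma_0^+|$, where $\Sigma_0^+$ is the set of positive indivisible roots. The space $X$ is complete, simply connected and nonpositively curved. The distance is denoted by $d=d(x,y)$. A sphere of radius $r\leq1$ has area
\begin{equation}\label{eq-area}
\omega_{n-1}r^{n-1}(1+O(r)).
\end{equation}
The function $\psi(gK)=e^{-2\rho(H(g^{-1}))}$ satisfies
\begin{equation}\label{eq-psi}
L\psi^\theta=-(1-2\theta)^2|\rho|^2\,\psi^\theta,\qquad\theta\in\R.
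\end{equation}

A \emph{kernel} is a nonnegative, symmetric, $G$-invariant measurable function $k$ on $X\times X$. We put $k*f(x)=\int_Xk(x,y)f(y)\,dy$ and $\|k\|_r=\|k(x,\cdot)\|_r$, which does not depend on $x$. Young's inequality reads
\[
\|k*f\|_{r_3}\leq\|k\|_{r_1}\|f\|_{r_2},\qquad 1+\frac1{r_3}=\frac1{r_1}+\frac1{r_2}.
\]
The letter $C$ stands for constants that depend only on $X$, the fixed parameters and the kernel under consideration.

\subsection{The heat semigroup}
Let $h_t$ be the heat kernel of $X$, so that $P_t=e^{|\rho|^2t}h_t$ is the kernel of $e^{-tL}$. We have $\|h_t\|_1\leq1$. For continuous $f\geq0$, the function $h_t*f$ lies below every nonnegative solution of the heat equation with initial value $f$ \cite{Gr}. Let $\mathcal G_t(r)=(4\pi t)^{-n/2}e^{-r^2/4t}$. The substitution $\tau=r^2/4t$ gives
\begin{equation}\label{eq-mellin}
\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}\mathcal G_t(r)\,dt=\frac{r^{\alpha-n}}{\gamma(\alpha)},\qquad0<\alpha<n.
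\end{equation}
We use two classical facts. The first is the comparison theorem of Debiard, Gaveau and Mazet \cite{DGM}, valid on every Cartan-Hadamard manifold. The second is the leading term of the Minakshisundaram-Pleijel expansion \cite{Ch}, and is needed only for sharpness.

\begin{thm}\label{thm-heat}
\begin{enumerate}
\item[(i)] $h_t(x,y)\leq\mathcal G_t(d(x,y))$ for all $t>0$ and $x,y\in X$.
\item[(ii)] For each $R>0$, $h_t(x,y)/\mathcal G_t(d(x,y))\to1$ as $t\to0$, uniformly for $d(x,y)^2\leq Rt$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem-Lp}
$\|e^{-tL}f\|_r\leq e^{\zeta_r^2t}\|f\|_r$ for $1<r<\infty$ and $t>0$.
\end{lem}
\begin{proof}
By \eqref{eq-psi} and minimality, $P_t*\psi^\theta\leq e^{\zeta_r^2t}\psi^\theta$ for both $\theta=1/r$ and $\theta=1/r'$. H\"older's inequality gives
\[
|P_t*f|^r\leq(P_t*\psi^{1/r})^{r-1}\,P_t*(\psi^{-1/r'}|f|^r)
\leq e^{(r-1)\zeta_r^2t}\,\psi^{1/r'}\,P_t*(\psi^{-1/r'}|f|^r).
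\]
Integrate over $X$, and use the symmetry of $P_t$ and the case $\theta=1/r'$.
\end{proof}

\subsection{Sobolev spaces}\label{sub-sob}
The space $W^{\alpha,p}(X)$ is $(-\Delta)^{-\alpha/2}L^p(X)$. By $(L+\zeta^2)^{-\alpha/2}f$ we mean $k_{\zeta,\alpha}*f$, where
\begin{equation}\label{eq-bessel}
k_{\zeta,\alpha}=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}e^{-\zeta^2t}P_t\,dt.
\end{equation}
By Lemma \ref{lem-Lp}, $e^{-t(L+\zeta_p^2)}$ is a contraction semigroup on $L^p$. By the general theory of fractional powers \cite[Chapter 3]{Ha}, $(L+\zeta^2)^{\alpha/2}$ has the same domain in $L^p$ for all $\zeta\geq\zeta_p$, namely $W^{\alpha,p}(X)$, and for $\zeta>\zeta_p$ it is invertible with inverse given by \eqref{eq-bessel}. Thus $\mathcal W=\mathcal P$ when $\zeta>\zeta_p$.

If $p<2$ and $\zeta>0$ is arbitrary, the equation $f=(L+\zeta^2)^{\alpha/2}u$ with $u,f\in L^p$ is read through the spectral theorem: $e^{-tL}f=(L+\zeta^2)^{\alpha/2}e^{-tL}u$ in $L^2$ for all $t>0$. Then $e^{-tL}u=e^{-tL}(k_{\zeta,\alpha}*f)$, where $k_{\zeta,\alpha}*|f|\in L^p+L^\infty$ by Lemma \ref{lem-bessel} below. Letting $t\to0$ gives $u=k_{\zeta,\alpha}*f$. Hence $\mathcal W\subset\mathcal P$.

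\subsection{Fourier analysis on $X$}
This subsection is not used for Theorems \ref{thm-local} and \ref{thm-global}. The spherical functions are
\[
\phi_\la(g)=\int_Ke^{-(i\la+\rho)H(g^{-1}\mathsf k)}\,d\mathsf k,
\]
and we write $\phi_\la(g_1K,g_2K)=\phi_\la(g_2^{-1}g_1)$. We recall from \cite{GV, H} that $|\phi_\la|\leq e^{|\operatorname{Im}\la|d}\phi_0$, that $\phi_0\leq1$, and that $\phi_0\in L^r$ for every $r>2$. For real $\la$ one has $e^{-tL}\phi_\la=e^{-t|\la|^2}\phi_\la$, and
\begin{equation}\label{eq-inv}
P_t=c_X\int_{\mathfrak a^*}e^{-t|\la|^2}\phi_\la\,|\mathbf c(\la)|^{-2}d\la,\qquad|\mathbf c(\la)|^{-2}\leq C|\la|^{\nu-l}(1+|\la|)^n.
\end{equation}
Therefore
\begin{equation}\label{eq-nu}
P_t\leq Ct^{-\nu/2}\phi_0,\qquad t\geq1.
\end{equation}

\section{Estimates of the Bessel-Green-Riesz kernels}

We say that a kernel $k$ is of \emph{Riesz type of order $\alpha$} if, for some $\epsilon\in(0,1]$,
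\begin{equation}\label{eq-riesz}
k\leq\frac{d^{\alpha-n}}{\gamma(\alpha)}(1+Cd^\epsilon)\quad\text{for }d\leq1,\qquad k\one_{\{d>1\}}\in L^q\cap L^\infty.
\end{equation}

\begin{prop}\label{prop-kernel}
Let $0\leq a(t)\leq t^{\alpha/2-1}/\Gamma(\alpha/2)$, and suppose that
\begin{equation}\label{eq-tail}
\int_1^\infty a(t)\big(\|P_t\|_q+\|P_t\|_\infty\big)\,dt<\infty.
\end{equation}
Then $k=\int_0^\infty a(t)P_t\,dt$ is of Riesz type of order $\alpha$.
\end{prop}
\begin{proof}
By \eqref{eq-tail}, the integral over $t>1$ belongs to $L^q\cap L^\infty$. Let $k^0$ be the integral over $t\leq1$. It belongs to $L^1$ because $\|h_t\|_1\leq1$. Fix $0<\epsilon<\min\{1,n-\alpha\}$. For $t\leq1$ we have $P_t\leq(1+Ct^{\epsilon/2})\mathcal G_t(d)$. Formula \eqref{eq-mellin}, used for the orders $\alpha$ and $\alpha+\epsilon$, gives
\begin{equation}\label{eq-k0}
k^0\leq\frac{d^{\alpha-n}}{\gamma(\alpha)}+Cd^{\alpha+\epsilon-n}.
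\end{equation}
In particular $k^0\one_{\{d>1\}}\in L^1\cap L^\infty\subset L^q$, and \eqref{eq-riesz} follows.
\end{proof}

\begin{lem}\label{lem-bessel}
For $\zeta$ as in Theorem \ref{thm-local}, $k_{\zeta,\alpha}$ is of Riesz type of order $\alpha$.
\end{lem}
\begin{proof}
Let $r=\min\{q,2\}$. The hypothesis on $\zeta$ says exactly that $\zeta>\zeta_r$. Since $P_{1/2}\in L^1\cap L^\infty$, the operator $e^{-L/2}$ maps $L^r$ into $L^q\cap L^\infty$. For $t\geq1$ we have $P_t(x,\cdot)=e^{-L/2}e^{-(t-1)L}P_{1/2}(x,\cdot)$. Lemma \ref{lem-Lp} now gives $\|P_t\|_q+\|P_t\|_\infty\leq Ce^{\zeta_r^2t}$, and \eqref{eq-tail} holds.
\end{proof}

The next lemma is needed only for Theorems \ref{thm-two} and \ref{thm-HA}.

\begin{lem}\label{lem-mixed}
Let $s,\zeta$ be as in Theorem \ref{thm-two} and put $m=(n-2s)/4$. There is a kernel $k$ of Riesz type of order $n/2$ such that $\|k*f\|_4\leq C\|f\|_2$, and such that $u=k*\big(L^{s/2}(L+\zeta^2)^mu\big)$ for all $u\in W^{n/2,2}(X)$.
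\end{lem}
\begin{proof}
Take $k=\int_0^\infty a(t)P_t\,dt$, where
\[
a(t)=\frac1{\Gamma(s/2)\Gamma(m)}\int_0^t(t-\tau)^{s/2-1}\tau^{m-1}e^{-\zeta^2\tau}\,d\tau.
\]
Dropping the exponential gives $a(t)\leq t^{n/4-1}/\Gamma(n/4)$. Splitting the integral at $t/2$ gives $a(t)\leq Ct^{s/2-1}$ for $t\geq1$. By \eqref{eq-nu}, $\|P_t\|_2^2=P_{2t}(x,x)$ and $\|P_t\|_\infty$ are both at most $Ct^{-\nu/2}$ for $t\geq1$. As $2s<\nu$, Proposition \ref{prop-kernel} applies with $\alpha=n/2$ and $q=2$.

The part $k^0$ lies in $L^1$ and satisfies \eqref{eq-k0}. So it lies in $L^{4/3}$ and maps $L^2$ into $L^4$. For $t\geq1$ and $r>4$, Young's inequality and \eqref{eq-nu} give
\[
\|e^{-tL}\|_{2\to r}^2=\|e^{-2tL}\|_{r'\to r}\leq\|P_{2t}\|_{r/2}\leq C_r\,t^{-\nu/2}.
\]
Since $\|e^{-tL}\|_{2\to2}\leq1$, H\"older's inequality yields $\|e^{-tL}\|_{2\to4}\leq C_rt^{-\theta\nu/4}$ with $\theta=r/(2r-4)$. Choose $r$ so close to $4$ that $\theta\nu>2s$. Then $\int_1^\infty a(t)\|e^{-tL}\|_{2\to4}\,dt<\infty$, which proves the $L^4$ bound.

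Finally, $a$ has Laplace transform $\xi^{-s/2}(\xi+\zeta^2)^{-m}$, and $L$ is injective on $L^2$ because $\|P_t\|_2\to0$. Let $f=L^{s/2}(L+\zeta^2)^mu$. As $T\to\infty$, the function $\int_0^Ta(t)e^{-tL}f\,dt$ tends to $u$ in $L^2$ by the spectral theorem, and to $k*f$ almost everywhere by dominated convergence.
\end{proof}

\section{Exponential integrability of the potentials}

Let $k$ be of Riesz type of order $\alpha$, and put $\kappa=\beta_0^{1/q}k$. Thus
\[
\kappa^q\leq\frac{n}{\omega_{n-1}}\,d^{-n}(1+Cd^\epsilon)\qquad\text{for }d\leq1.
\]
For $s\geq0$ we split $\kappa$ into a far part $F_s=\kappa\one_{\{d>e^{-s/n}\}}$ and a near part $N_s=\kappa-F_s$. By \eqref{eq-riesz} and integration in polar coordinates with \eqref{eq-area}, for $0\leq s\leq t$,
\begin{equation}\label{eq-four}
\begin{gathered}
\|F_t-F_s\|_q^q\leq t-s+C,\qquad\|F_s\|_q^q\leq s+C,\\
\|F_s\|_\infty\leq Ce^{s/q},\qquad\|N_s\|_1\leq Ce^{-s/p}.
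\end{gathered}
\end{equation}
Nothing else about $\kappa$ will be used, apart from its symmetry. The point of the next lemma is that a more concentrated density, mixed in with weight $b$, costs only a multiple of $b^q$, and $q>1$.

\begin{lem}\label{lem-two}
There is $C_0\geq1$ with the following property. Let $0\leq s\leq t$, and let $w_1\leq e^s$ and $w_2\leq e^t$ be probability densities on $X$. For $0\leq b\leq1$ and $w=(1-b)w_1+bw_2$,
\[
\|\kappa*w\|_q^q\leq s+C_0+C_0\,b^q(t-s).
\]
\end{lem}
\begin{proof}
Write $\kappa*w=A+B$ with $A=F_s*w$ and $B=N_s*w$. Since $\|w\|_1=1$, Young's inequality and \eqref{eq-four} give
\[
\|A\|_q^q\leq s+C,\qquad\int_XA^{q-1}B\,dx\leq\|F_s\|_\infty^{q-1}\|N_s\|_1\leq C.
\]
Next, $\|w_1\|_q\leq e^{s/p}$, $\|w_2\|_q\leq e^{t/p}$ and $N_s=N_t+(F_t-F_s)$. Hence
\[
\|B\|_q\leq\|N_s\|_1\|w_1\|_q+\|N_t\|_1\|w_2\|_q+b\,\|F_t-F_s\|_q\leq C+b\,(t-s+C)^{1/q}.
\]
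It remains to integrate the inequality $(A+B)^q\leq A^q+C(A^{q-1}B+B^q)$.
\end{proof}

\begin{prop}\label{prop-exp}
If $k$ is of Riesz type of order $\alpha$, $\|f\|_p\leq1$ and $|E|<\infty$, then
\[
\int_E\exp\big(\beta_0|k*f|^q\big)\,dx\leq C(1+|E|).
\]
\end{prop}
\begin{proof}
We may assume that $f\geq0$. We may also assume that $|E|\leq1$, by cutting $E$ into at most $1+|E|$ pieces. Put $u=\kappa*f$ and
\[
E_\sigma=\{x\in E:u(x)^q>\sigma\},\qquad S_\la=\{\sigma>0:|E_\sigma|\geq e^{-\sigma-\la}\}\quad(\la\in\R).
\]
By Fubini's theorem,
\begin{equation}\label{eq-cake}
\int_E\big(e^{u^q}-1\big)\,dx=\int_0^\infty e^\sigma|E_\sigma|\,d\sigma=\int_\R e^{-\la}|S_\la|\,d\la.
\end{equation}

Let $\sigma\leq\tau$ both belong to $S_\la$, and note that $\sigma+\la\geq0$ because $|E|\leq1$. We apply Lemma \ref{lem-two} to $w_1=\one_{E_\sigma}/|E_\sigma|$ and $w_2=\one_{E_\tau}/|E_\tau|$, with $s=\sigma+\la$ and $t=\tau+\la$. Since
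\[
(1-b)\sigma^{1/q}+b\tau^{1/q}\leq\int_Xuw\,dx=\int_Xf\,(\kappa*w)\,dx\leq\|\kappa*w\|_q,
\]
we obtain
\begin{equation}\label{eq-key}
\big((1-b)\sigma^{1/q}+b\tau^{1/q}\big)^q\leq\sigma+\la+C_0+C_0\,b^q(\tau-\sigma).
\end{equation}
Define $\delta\in(0,1)$ by $C_0\delta^{q-1}=1/2$. Put $y=(\sigma/\tau)^{1/q}$ and choose $b=\delta y$. The last term of \eqref{eq-key} then equals $\frac\delta2\sigma(1-y^q)$, and the left side equals
\[
\sigma\big(1+\delta(1-y)\big)^q\geq\sigma+\delta\sigma q(1-y)\geq\sigma+\delta\sigma(1-y^q).
\]
Therefore
\[
\min\{\sigma,\tau-\sigma\}\leq\frac{2\sigma(\tau-\sigma)}\tau=2\sigma(1-y^q)\leq R_\la:=\frac4\delta(\la+C_0).
\]
Thus $S_\la$ is empty if $\la<-C_0$. Otherwise $S_\la\setminus(0,R_\la]$ has diameter at most $R_\la$, so $|S_\la|\leq2R_\la$. It follows that \eqref{eq-cake} is at most $8e^{C_0}/\delta$.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm-local}]
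The inequality is Proposition \ref{prop-exp} for the kernel of Lemma \ref{lem-bessel}.

For sharpness, let $\beta>\beta_0$. Substitute $t=d^2\tau$ in \eqref{eq-bessel}. Theorem \ref{thm-heat}(ii), Fatou's lemma and \eqref{eq-mellin} give $\liminf_{d\to0}d^{n-\alpha}k_{\zeta,\alpha}\geq1/\gamma(\alpha)$. Fix $\eta\in(0,1)$ so small that $c=(1-\eta)(1+\eta)^{\alpha-n}$ satisfies $c^q\beta>\beta_0$. Then fix $r_0\in(0,1)$ such that $k_{\zeta,\alpha}\geq(1-\eta)d^{\alpha-n}/\gamma(\alpha)$ for $d\leq2r_0$. Let $x_0$ be a density point of $E$, and for $0<r<r_0$ put
\[
f_r=d(x_0,\cdot)^{-\alpha}\one_{\{r<d(x_0,\cdot)<r_0\}},\qquad M_r=\|f_r\|_p^p=\omega_{n-1}\log(1/r)+O(1).
\]
If $d(x_0,x)<\eta r$ and $f_r(y)\neq0$, then $d(x,y)\leq(1+\eta)d(x_0,y)$. Hence $k_{\zeta,\alpha}*f_r(x)\geq cM_r/\gamma(\alpha)$. The function $u_r=M_r^{-1/p}\,k_{\zeta,\alpha}*f_r$ belongs to $\mathcal P$, and as $r\to0$ it satisfies
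\[
\beta u_r(x)^q\geq\Big(\frac{c^q\beta}{\beta_0}-o(1)\Big)\,n\log\frac1r\qquad\text{for }d(x_0,x)<\eta r.
\]
For small $r$, the part of $E$ in this ball has measure at least a fixed multiple of $r^n$. So $\int_E\exp(\beta u_r^q)\,dx\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
Let $u\in\mathcal W=\mathcal P$. By \eqref{eq-bessel} and Lemma \ref{lem-Lp}, $\|u\|_p\leq(\zeta^2-\zeta_p^2)^{-\alpha/2}$. The set $E=\{|u|>1\}$ therefore has measure at most $C$, and Theorem \ref{thm-local} bounds the integral over $E$. Outside $E$ we have $\Phi_p(\beta_0|u|^q)\leq C|u|^p$, since $(\lceil p\rceil-1)q\geq p$. This proves the inequality. Sharpness follows from Theorem \ref{thm-local}, because $e^t\leq2\Phi_p(t)+C$ for $t\geq0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-two} and \ref{thm-HA}]
Let $u$ be as in Theorem \ref{thm-two}. By Lemma \ref{lem-mixed}, $u=k*f$ with $\|f\|_2\leq1$, and $\|u\|_4\leq C$. So $E=\{|u|>1\}$ has measure at most $C$, and Proposition \ref{prop-exp} bounds the integral over $E$. Outside $E$ the integrand is at most $C|u|^4$. This proves \eqref{eq-two}.

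Let $\widetilde\zeta=\max\{\zeta,|\rho|\}$. For $\xi\geq0$ and $s\geq1$,
\[
\xi^s(\xi+\zeta^2)^{n/2-s}\leq(\xi+|\rho|^2)^s(\xi+\zeta^2)^{n/2-s}-|\rho|^{2s}\zeta^{n-2s}\leq(\xi+\widetilde\zeta^2)^{n/2},
\]
and the first expression is at most the last one for every $s>0$. By the spectral theorem, the constraint of Theorem \ref{thm-HA} implies that of Theorem \ref{thm-two}. Moreover, each of the two constraints holds when $\|(L+\widetilde\zeta^2)^{n/4}u\|_2\leq1$. Their sharpness thus follows from Theorem \ref{thm-local} with $p=2$.
\end{proof}

All four theorems are now proved. It remains to justify what was said in the introduction about the class $\mathcal W$ for small $\zeta$.

\begin{prop}\label{prop-class}
Let $p<2$ and $0<\zeta\leq\zeta_p$. If $\zeta=\zeta_p$ or $\alpha/2\in\N$, the sharpness assertion of Theorem \ref{thm-local} holds with $\mathcal W$ in place of $\mathcal P$. In all other cases $\mathcal W=\{0\}$.
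\end{prop}
\begin{proof}
Suppose that $\zeta=\zeta_p$ or $\alpha/2\in\N$. Take the functions $f_r$ used above for the kernel $k_{|\rho|,\alpha}$. Put $v_r=(-\Delta)^{-\alpha/2}f_r\in W^{\alpha,p}(X)$ and $T=(|\rho|^2-\zeta^2)(-\Delta)^{-1}$. Then
\[
(L+\zeta^2)^{\alpha/2}v_r=f_r+\sum_{j\geq1}\binom{\alpha/2}{j}(-T)^jf_r.
\]
Either the sum is finite, or $\|T\|_{p\to p}\leq1$ by Lemma \ref{lem-Lp}. The coefficients are absolutely summable, so the sum has $L^p$ norm at most $C\|Tf_r\|_p$. The $f_r$ are bounded in $L^{p_0}$ for each $p_0\in[1,p)$. For $p_0$ close to $p$, Young's inequality and Theorem \ref{thm-heat}(i) give $\|h_t*f_r\|_p\leq Ct^{-1/2}$ for $t\leq1$. For $t\geq1$ this norm decays exponentially, by Lemma \ref{lem-Lp}. Hence $\|Tf_r\|_p\leq C$, and $\|(L+\zeta^2)^{\alpha/2}v_r\|_p=M_r^{1/p}+O(1)$. The earlier computation now applies to $v_r$ divided by this norm.

Suppose next that $\zeta<\zeta_p$ and $\alpha/2\notin\N$. Let $u=k_{\zeta,\alpha}*f$ with $u,f\in L^p$. Fix $x\in X$, and let $U(\la)$ and $V(\la)$ be the integrals of $u$ and $f$ against $\phi_\la(x,\cdot)$. Since $q>2$, they are holomorphic near $\mathfrak a^*$. By \eqref{eq-bessel} and Fubini's theorem, $V=(|\la|^2+\zeta^2)^{\alpha/2}U$ on $\mathfrak a^*$.

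Restrict to $\la=\xi+z\rho/|\rho|$, where $\xi\perp\rho$ is real and $\mu:=(|\xi|^2+\zeta^2)^{1/2}<\zeta_p$. For $0\leq\operatorname{Im}z<\zeta_p$, Jensen's inequality gives $|\phi_\la|\leq\phi_0^{1-\operatorname{Im}z/|\rho|}\in L^q$. So $U$ and $V$ are holomorphic in $z$ on this strip, and $V=(z^2+\mu^2)^{\alpha/2}U$ for $0\leq\operatorname{Im}z<\mu$. If $U$ were not identically zero on the strip, the meromorphic function $V/U$ would vanish to the non-integer order $\alpha/2$ at $z=i\mu$. Hence $U$ vanishes on an open subset of $\mathfrak a^*$, and so on all of $\mathfrak a^*$. By \eqref{eq-inv}, $e^{-tL}u(x)=0$. As $x$ and $t$ are arbitrary, $u=0$.
\end{proof}

\begin{rem}
The last remark of \cite{Bh} asks for Adams type inequalities on Damek-Ricci spaces. Our proofs of Theorems \ref{thm-local} and \ref{thm-global} use only that $X$ is a homogeneous Cartan-Hadamard manifold carrying a positive function $\psi$ that satisfies \eqref{eq-psi} for some number $|\rho|>0$. A Damek-Ricci space $NA$ of homogeneous dimension $Q$ is such a manifold, with $\psi(na)=a^Q$ and $|\rho|=Q/2$; see \cite{ADY}. Both theorems therefore hold on these spaces.
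\end{rem}

\begin{thebibliography}{99}

\bibitem{Ad} D. R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. (2) 128 (1988), 385--398.

\bibitem{An} J.-P. Anker, \emph{$L_p$ Fourier multipliers on Riemannian symmetric spaces of the noncompact type}, Ann. of Math. (2) 132 (1990), 597--628.

\bibitem{ADY} J.-P. Anker, E. Damek and C. Yacoub, \emph{Spherical analysis on harmonic $AN$ groups}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 23 (1996), 643--679.

\bibitem{AJ} J.-P. Anker and L. Ji, \emph{Heat kernel and Green function estimates on noncompact symmetric spaces}, Geom. Funct. Anal. 9 (1999), 1035--1091.

\bibitem{BS} J. Bertrand and K. Sandeep, \emph{Adams inequality on pinched Hadamard manifolds}, arXiv:1809.00879.

\bibitem{Bh} M. Bhowmik, \emph{Sharp Adams type inequalities for the fractional Laplace-Beltrami operator on noncompact symmetric spaces}, arXiv:2106.08794.

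\bibitem{BP} M. Bhowmik and S. Pusti, \emph{An extension problem and Hardy's inequality for the fractional Laplace-Beltrami operator on Riemannian symmetric spaces of noncompact type}, arXiv:2101.08460.

\bibitem{Ch} I. Chavel, \emph{Eigenvalues in Riemannian geometry}, Academic Press, 1984.

\bibitem{CM} H. Chen and L. Ma, \emph{Logarithmic Sobolev and exponential inequalities for submanifolds in Cartan-Hadamard manifolds}, arXiv:2611.01610.

\bibitem{CGM} M. Cowling, S. Giulini and S. Meda, \emph{$L^p$-$L^q$ estimates for functions of the Laplace-Beltrami operator on noncompact symmetric spaces. I}, Duke Math. J. 72 (1993), 109--150.

\bibitem{DGM} A. Debiard, B. Gaveau and E. Mazet, \emph{Th\'eor\`emes de comparaison en g\'eom\'etrie riemannienne}, Publ. Res. Inst. Math. Sci. 12 (1976), 391--425.

\bibitem{F} L. Fontana, \emph{Sharp borderline Sobolev inequalities on compact Riemannian manifolds}, Comment. Math. Helv. 68 (1993), 415--454.

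\bibitem{FM} L. Fontana and C. Morpurgo, \emph{Adams inequalities for Riesz subcritical potentials}, arXiv:1906.07784.

\bibitem{GV} R. Gangolli and V. S. Varadarajan, \emph{Harmonic analysis of spherical functions on real reductive groups}, Springer, 1988.

\bibitem{Gr} A. Grigor'yan, \emph{Heat kernel and analysis on manifolds}, AMS/IP Stud. Adv. Math. 47, 2009.

\bibitem{Ha} M. Haase, \emph{The functional calculus for sectorial operators}, Birkh\"auser, 2006.

\bibitem{Hd} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{H} S. Helgason, \emph{Geometric analysis on symmetric spaces}, Math. Surveys Monogr. 39, Amer. Math. Soc., 1994.

\bibitem{Hz} C. Herz, \emph{Sur le ph\'enom\`ene de Kunze-Stein}, C. R. Acad. Sci. Paris S\'er. A 271 (1970), 491--493.

\bibitem{LL} N. Lam and G. Lu, \emph{A new approach to sharp Moser-Trudinger and Adams type inequalities: a rearrangement-free argument}, J. Differential Equations 255 (2013), 298--325.

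\bibitem{LLY} J. Li, G. Lu and Q. Yang, \emph{Sharp Adams and Hardy-Adams inequalities of any fractional order on hyperbolic spaces of all dimensions}, Trans. Amer. Math. Soc. 373 (2020), 3483--3513.

\bibitem{LS} J. Li and W. Sun, \emph{A dual variational principle for the Moser-Trudinger inequality: existence, uniqueness and stability of extremals}, arXiv:2610.25375.

\bibitem{MQ} C. Morpurgo and L. Qin, \emph{Sharp Adams inequalities with exact growth conditions on metric measure spaces and applications}, arXiv:2211.02991.

\bibitem{Mo} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{On} R. O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. 30 (1963), 129--142.

\bibitem{Tr} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. 17 (1967), 473--483.

\end{thebibliography}

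\end{document}
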